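\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=30mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{alphlem}[alphthm]{Lemma}
\theoremstyle{definition}
\newtheorem{alphdefn}[alphthm]{Definition}

\newcommand{\B}{\mathfrak{B}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nd}{\mathcal{N}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}

\title[A short proof of rigidity for geometric ideals]{A short proof of rigidity for geometric ideals in uniform Roe algebras}
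\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang and Zhang showed that a stable isomorphism between geometric ideals in uniform Roe algebras of bounded geometry metric spaces forces the associated coarse spaces to be coarsely equivalent. We give a short proof of their theorem. It rests on a single estimate, obtained by averaging over random signs and applying dominated convergence. The argument needs only a Morita equivalence, so it also shows that Morita equivalence of the ideals characterises coarse equivalence, with no countability hypothesis.
\end{abstract}

\maketitle

\noindent\textit{Mathematics Subject Classification} (2020): 47L20, 46L08, 51F30.\\
\textit{Keywords: Uniform Roe algebras, Geometric ideals, Rigidity, Morita equivalences}

\section{Introduction}\label{sec:intro}

Uniform Roe algebras translate large-scale geometry into operator algebras (see, \emph{e.g.}, \cite{Roe03}). For a discrete metric space $(X,d)$ of bounded geometry, the \emph{uniform Roe algebra} $C^*_u(X)$ is the norm closure in $\B(\ell^2(X))$ of the operators of \emph{finite propagation}, \emph{i.e.}, those whose matrix entries $T(x,x')$ vanish once $d(x,x')$ is large enough.

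Coarsely equivalent spaces have Morita equivalent uniform Roe algebras \cite{BNW07}, and the rigidity problem asks for the converse. \v{S}pakula and Willett \cite{SW13} proved it under Property A. After further progress, notably \cite{BF21}, the general case was settled in \cite{BBFKVW22}. More recently, Mart\'inez and Vigolo \cite{MV24,MV25} treated other Roe-like algebras, Vignati \cite{Vig26} showed that isomorphisms yield bijective coarse equivalences, and T.~Zhang \cite{Zha26} extended this to all unital coarse spaces of bounded geometry.

The present paper concerns the same problem for the following ideals, which were studied by Chen and Wang.

\begin{alphdefn}[\cite{CW04}]
A closed two-sided ideal $I$ in $C^*_u(X)$ is \emph{geometric} if it is the closure of its finite propagation elements.
\end{alphdefn}

Such an ideal determines a coarse structure $\I(I)$ on $X$ and a collection $\LL(\I(I))$ of subsets of $X$ (see Section \ref{ssec:ideals}). When $I$ is proper, $\I(I)$ does not contain the diagonal. The appropriate way to compare such structures is due to Skandalis, Tu and Yu.

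\begin{alphdefn}[{\cite[Definition 2.2]{STY02}}]\label{defn:ce}
Coarse spaces $(X,\E_X)$ and $(Y,\E_Y)$ are \emph{coarsely equivalent} if $X\sqcup Y$ carries a coarse structure which restricts to $\E_X$ on $X$ and to $\E_Y$ on $Y$, is generated by its members inside $Y\times(X\sqcup Y)$, and is also generated by its members inside $X\times(X\sqcup Y)$.
\end{alphdefn}

Our aim is to give a short proof of the following.

\begin{alphthm}\label{thm:main}
Let $I_X\subseteq C^*_u(X)$ and $I_Y\subseteq C^*_u(Y)$ be geometric ideals, where $X$ and $Y$ are discrete metric spaces of bounded geometry. Among the conditions
\begin{enumerate}
\item $I_X$ and $I_Y$ are stably isomorphic,
\item $(X,\I(I_X))$ and $(Y,\I(I_Y))$ are coarsely equivalent,
\item $I_X$ and $I_Y$ are Morita equivalent,
\end{enumerate}
we have $(1)\Rightarrow(2)\Leftrightarrow(3)$. If $\LL(\I(I_X))$ and $\LL(\I(I_Y))$ are countably generated, then also $(3)\Rightarrow(1)$.
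\end{alphthm}

This is the main theorem of Jiang and J.~Zhang \cite{JZ25}, except that they obtain ``$(3)\Rightarrow(2)$'' only in the countably generated case. We prove ``$(3)\Rightarrow(2)$'' directly, so that stabilisations never enter the argument. The one estimate we need is the following.

\begin{alphlem}\label{lem:key}
Let $S,T\colon\ell^2(Y)\to\ell^2(X)$ be bounded operators such that $S\epsilon T^*\in C^*_u(X)$ for every $\epsilon\in\{\pm1\}^Y\subseteq\ell^\infty(Y)$. Then
\[
\lim_{t\to\infty}\ \sup_{x\in X}\ \sum_{x':\,d(x,x')>t}\ \sum_{y\in Y}|S(x,y)|^2\,|T(x',y)|^2=0.
\]
\end{alphlem}

Since \cite{SW13}, proofs of rigidity have had two steps: one shows that large matrix entries are controlled, and that enough large entries exist. Lemma \ref{lem:key} gives both. To see how, suppose that a unitary $U$ conjugates $C^*_u(Y)$ onto $C^*_u(X)$, and put $p(x,y)=|U(x,y)|^2$. The matrix $k(x,x')=\sum_yp(x,y)p(x',y)$ is stochastic, and by the lemma its rows have uniformly small tails. If $p(x,y)$ and $p(x',y)$ are at least $\delta$, then $k(x,x')\geq\delta^2$, which bounds $d(x,x')$. This is the first step. For the second, a large $t$ gives
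\[
\frac12\leq\sum_{x'\in B(x,t)}k(x,x')\leq|B(x,t)|\cdot\max_yp(x,y)\quad\text{for all }x\in X.
\]

Let us compare this with earlier proofs. The one in \cite{JZ25} uses the equi-approximability lemma of Braga and Farah \cite{BF21}, which is a Baire category argument, a cofinality lemma from the same paper, and the vector measure estimate of \cite{BBFKVW22}. The idea of averaging over random diagonal unitaries comes from two later works, which are the closest to ours. Mart\'inez and Vigolo \cite[Section 3.1]{MV25} replace vector measures by a second moment identity for random signs, while still relying on equi-approximability in both steps. T.~Zhang \cite[Sections 4 and 5]{Zha26} avoids Baire category for isomorphisms of unital algebras, using a fourth moment estimate to find large entries and a separate paving lemma to control them. Our contribution is to put the supremum over $x$ \emph{inside} the expectation. Dominated convergence then supplies all the uniformity required, and the second moment identity does the rest. We also borrow the approximate units $\chi_L$ from \cite{JZ25}, and the use of relations in place of maps from \cite{STY02,MV24}. No result from the rigidity literature is used.

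Section \ref{sec:pre} contains the background, and Section \ref{sec:corr} restates Definition \ref{defn:ce} in terms of relations. The easy implication ``$(2)\Rightarrow(3)$'' is in Section \ref{sec:easy}. In Section \ref{sec:rigidity} we prove Lemma \ref{lem:key} and Theorem \ref{thm:main}, and in Section \ref{sec:disc} we comment on the hypotheses.

\section{Preliminaries}\label{sec:pre}

\subsection{Standard notation}
For $T\in\B(\ell^2(Y),\ell^2(X))$ write $T(x,y)=\langle T\delta_y,\delta_x\rangle$. Each row and column of this matrix has $\ell^2$-norm at most $\|T\|$. Let $\supp(T)$ and $\supp_\varepsilon(T)$ be the sets where $T(x,y)\neq0$ and where $|T(x,y)|\geq\varepsilon$, respectively. Bounded functions, such as the characteristic function $\chi_L$ of a set $L$, act by multiplication. Closed linear spans are denoted by $[\,\cdot\,]$, and compact operators by $\K$.

\subsection{Notions from coarse geometry}
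For relations $R$ and $R'$, we write $R^{-1}$ for the transpose and
\[
R\circ R'=\{(x,z)\mid(x,y)\in R\text{ and }(y,z)\in R'\text{ for some }y\}.
\]
The first and second coordinate projections are $\rr$ and $\s$, and $\Delta_L=\{(x,x)\mid x\in L\}$. A \emph{coarse structure} on $X$ is a collection $\E$ of subsets of $X\times X$ which contains the finite sets and is closed under subsets, finite unions, transposes and compositions. It need not contain $\Delta_X$. Put $\LL(\E)=\{\rr(E)\mid E\in\E\}$.

For a metric space $(X,d)$, let $B(x,t)$ be the closed ball, $\Nd_t(L)=\bigcup_{x\in L}B(x,t)$ and $E_t=\{(x,x')\mid d(x,x')\leq t\}$. The subsets of the sets $E_t$ form a coarse structure $\E_d$. \emph{Bounded geometry} means that $N_t:=\sup_x|B(x,t)|$ is finite for all $t$. In particular, $X$ is then countable.

A relation $R\subseteq X\times Y$ is a \emph{partial bijection} if each of its rows and columns has at most one element. In this case $V_R$ denotes the partial isometry whose matrix is the characteristic function of $R$, so that $V_RV_R^*=\chi_{\rr(R)}$. A relation whose rows and columns have uniformly bounded cardinality is a finite union of partial bijections: enumerate each row and each column, and group the elements according to their pair of positions.

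\subsection{Geometric ideals}\label{ssec:ideals}
Let $I$ be a geometric ideal in $C^*_u(X)$, and set
\[
\I(I)=\{\supp_\varepsilon(a)\mid a\in I,\ \varepsilon>0\}.
\]
We always take $I\neq0$, as is needed for $\I(I)$ to contain the finite sets. (The zero ideal is Morita equivalent only to itself.) The following basic fact underlies the statement of Theorem \ref{thm:main}.

\begin{prop}[{\cite[Proposition 4.2]{CW04}}]\label{prop:CW}
The collection $\I(I)$ is a coarse structure contained in $\E_d$, and it is stable under composition on either side with members of $\E_d$. The ideal $I$ is the closure of the set of bounded operators with support in $\I(I)$.
\end{prop}

In particular, $I$ contains $\K(\ell^2(X))$.

\begin{lem}\label{lem:unit}
Write $\I=\I(I)$ and $\LL=\LL(\I)$.
\begin{enumerate}
\item $\LL$ is closed under subsets, finite unions and the operations $\Nd_t$.
\item If $E\in\E_d$ and $\rr(E)\in\LL$, then $E\in\I$.
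\item The net $(\chi_L)_{L\in\LL}$ is an approximate unit for $I$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\Delta_{\rr(E)}\subseteq E\circ E^{-1}$, we have $\LL=\{L\mid\Delta_L\in\I\}$. Now (1) and (2) follow from $\Nd_t(L)=\rr(E_t\circ\Delta_L)$ and $E=\Delta_{\rr(E)}\circ E$. For (3), each $\chi_L$ lies in $I$, and it acts as a unit on operators supported in $E\in\I$ once $L\supseteq\rr(E)\cup\rr(E^{-1})$.
\end{proof}

We call $\LL$ \emph{countably generated} if it is the smallest collection which contains some sequence $L_1,L_2,\dots$ and has the closure properties in (1).

\subsection{Morita equivalences}
Two $C^*$-algebras are \emph{Morita equivalent} if there is an imprimitivity bimodule between them (see \cite[Chapter 3]{RW98}). By \cite[Theorem 1.2]{BGR77}, stably isomorphic $C^*$-algebras are Morita equivalent, and the converse holds when both have countable approximate units.

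The next lemma is a standard instance of Rieffel induction. It takes the place of the spatial implementation of isomorphisms in \cite[Lemma 3.1]{SW13}.

\begin{lem}\label{lem:concrete}
Let $A\subseteq\B(H)$ and $B\subseteq\B(K)$ be $C^*$-algebras containing the compact operators on non-zero Hilbert spaces $H$ and $K$. They are Morita equivalent if and only if there is a closed subspace $\M\subseteq\B(K,H)$ with
\begin{equation}\label{eq:bimod}
A\M\subseteq\M,\qquad\M B\subseteq\M,\qquad[\M\M^*]=A,\qquad[\M^*\M]=B.
\end{equation}
\end{lem}

\begin{proof}
Such an $\M$ is an imprimitivity bimodule with inner products $ST^*$ and $S^*T$. Conversely, let $Z$ be an $A$-$B$ imprimitivity bimodule and $\pi$ the representation of $A$ on the Hilbert space $Z\otimes_BK$. For $m\in Z$ define $T_m\xi=m\otimes\xi$. Then $T_n^*(m\otimes\xi)=\langle n,m\rangle_B\,\xi$, and hence
\[
T_{amb}=\pi(a)T_mb,\qquad T_n^*T_m=\langle n,m\rangle_B,\qquad T_mT_n^*=\pi({}_A\langle m,n\rangle).
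\]
In particular, $m\mapsto T_m$ is isometric. If $\pi(a)=0$, then $aZ=0$, so $a=0$ by fullness. If $h\in Z\otimes_BK$ is non-zero, then $\xi=T_n^*h\neq0$ for some $n$, and $\pi(A)h$ contains every vector $T_{mb}T_n^*h=m\otimes b\xi$. These vectors span a dense subspace since $B\xi=K$. Thus $\pi$ is faithful and irreducible. As $A\supseteq\K(H)$, it is unitarily equivalent to the identity representation \cite[Sections 1.3 and 1.4]{Arv76}. Identify the two and take $\M=\{T_m\mid m\in Z\}$.
\end{proof}

\section{Coarse correspondences as relations}\label{sec:corr}

A coarse structure as in Definition \ref{defn:ce} is determined by its members inside $X\times Y$. We record the conditions that these have to satisfy.

\begin{lem}\label{lem:rel}
Non-empty coarse spaces $(X,\E_X)$ and $(Y,\E_Y)$ are coarsely equivalent if and only if there is a collection $\R$ of subsets of $X\times Y$, closed under subsets and finite unions, such that:
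\begin{itemize}
\item[(R1)] $E\circ R\in\R$ and $R\circ F\in\R$ for all $R\in\R$, $E\in\E_X$ and $F\in\E_Y$;
\item[(R2)] $R\circ R'^{-1}\in\E_X$ and $R^{-1}\circ R'\in\E_Y$ for all $R,R'\in\R$;
\item[(R3)] each $L\in\LL(\E_X)$ is contained in $\rr(R)$ for some $R\in\R$, and each $L'\in\LL(\E_Y)$ is contained in $\s(R)$ for some $R\in\R$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $\R$ is given. It has a non-empty member by (R3), and so contains all singletons by (R1). By (R1) and (R2), the sets $E\cup R\cup R'^{-1}\cup F$ with $E\in\E_X$, $R,R'\in\R$ and $F\in\E_Y$ form a coarse structure $\E$ on $X\sqcup Y$ restricting to $\E_X$ and $\E_Y$. The coarse structure generated by the members of $\E$ inside $Y\times(X\sqcup Y)$ contains $\E_Y$ and $\R$. It also contains each $E\in\E_X$, since $E\subseteq R\circ(E^{-1}\circ R)^{-1}$ whenever $\rr(E)\subseteq\rr(R)$. Hence it equals $\E$. The other generation condition is symmetric.

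Conversely, given $\E$ as in Definition \ref{defn:ce}, let $\R$ consist of its members inside $X\times Y$. Then (R1) and (R2) are clear. Consider those $G\in\E$ for which $X\cap(\rr(G)\cup\s(G))\subseteq\rr(R)$ for some $R\in\R$. They form a coarse structure, which contains every $G\in\E$ inside $Y\times(X\sqcup Y)$: take $R=G^{-1}\cap(X\times Y)$. So they exhaust $\E$. This gives the first half of (R3), and the second half is symmetric.
\end{proof}

\section{From coarse equivalences to Morita equivalences}\label{sec:easy}

From now on $I_X$ and $I_Y$ are as in Theorem \ref{thm:main}. Write $\I_X=\I(I_X)$ and $\LL_X=\LL(\I_X)$, and likewise for $Y$. The following is known, and we use the bimodule from \cite[Section 4]{JZ25} (see also \cite{BNW07}).

\begin{prop}\label{prop:easy}
If $(X,\I_X)$ and $(Y,\I_Y)$ are coarsely equivalent, then $I_X$ and $I_Y$ are Morita equivalent.
\end{prop}

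\begin{proof}
Take $\R$ from Lemma \ref{lem:rel}, and let $\M$ be the closure of the space of bounded operators $\ell^2(Y)\to\ell^2(X)$ with support in $\R$. By (R1), (R2) and Proposition \ref{prop:CW}, $\M$ is an $I_X$-$I_Y$-bimodule and $J=[\M\M^*]$ is an ideal in $I_X$.

Given $L\in\LL_X$, choose $R\in\R$ with $L\subseteq\rr(R)$. By (R2), the rows and columns of $R$ have uniformly bounded diameter, hence uniformly bounded cardinality. So $R$ is a finite union of partial bijections $R_i$, and $\chi_L\leq\sum_iV_{R_i}V_{R_i}^*\in J$. Thus $\chi_L\in J$, and $J=I_X$ by Lemma \ref{lem:unit}(3). Symmetrically $[\M^*\M]=I_Y$, and Lemma \ref{lem:concrete} applies.
\end{proof}

\section{Rigidity for geometric ideals}\label{sec:rigidity}

\subsection{Averaging over signs}

\begin{proof}[Proof of Lemma \ref{lem:key}]
For $a\in\B(\ell^2(X))$, put
\[
\tau_t(a)=\sup_{x\in X}\sum_{x':\,d(x,x')>t}|a(x,x')|^2.
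\]
If $\supp(b)\subseteq E_t$, then $\tau_t(a)=\tau_t(a-b)\leq\|a-b\|^2$. Hence $\tau_t(a)\leq\|a\|^2$, and $\tau_t(a)\to0$ as $t\to\infty$ whenever $a\in C^*_u(X)$.

Give $\{\pm1\}^Y$ the product of the uniform probability measures. The series
\[
(S\epsilon T^*)(x,x')=\sum_y\epsilon_y\,S(x,y)\overline{T(x',y)}
\]
converges absolutely, so it is continuous in $\epsilon$. As $X$ is countable, $\tau_t(S\epsilon T^*)$ is measurable. The coordinate functions $\epsilon_y$ are orthonormal, so for every $x$,
\[
\sum_{x':\,d(x,x')>t}\sum_y|S(x,y)|^2|T(x',y)|^2
=\mathbb{E}\sum_{x':\,d(x,x')>t}|(S\epsilon T^*)(x,x')|^2
\leq\mathbb{E}\,\tau_t(S\epsilon T^*).
\]
The right-hand side does not depend on $x$, and it tends to $0$ by dominated convergence.
\end{proof}

\subsection{From Morita equivalences to coarse equivalences}

\begin{prop}\label{prop:hard}
If $I_X$ and $I_Y$ are Morita equivalent, then $(X,\I_X)$ and $(Y,\I_Y)$ are coarsely equivalent.
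\end{prop}

\begin{proof}
Take $\M\subseteq\B(\ell^2(Y),\ell^2(X))$ satisfying \eqref{eq:bimod} with $A=I_X$ and $B=I_Y$. For $S\in\M$, Lemma \ref{lem:unit}(3) gives
\begin{equation}\label{eq:cut}
\|S-S\chi_{L'}\|^2=\|(1-\chi_{L'})S^*S(1-\chi_{L'})\|\longrightarrow0\quad\text{along }L'\in\LL_Y.
\end{equation}
For $\epsilon\in\{\pm1\}^Y$ we have $\chi_{L'}\epsilon\in I_Y$, so $S\epsilon=\lim S\chi_{L'}\epsilon\in\M$. Thus $S\epsilon T^*\in I_X$ for all $S,T\in\M$, and Lemma \ref{lem:key} applies to every such pair.

Call a function $p$ on $X\times Y$ a \emph{weight} if $p(x,y)=\sum_{i=1}^n|T_i(x,y)|^2$ for some $T_1,\dots,T_n\in\M$. Weights have bounded row sums, and they are closed under addition and multiplication by positive scalars. For weights $p$ and $q$, Lemma \ref{lem:key} shows that
\begin{equation}\label{eq:tail}
\lim_{t\to\infty}\ \sup_{x\in X}\ \sum_{x':\,d(x,x')>t}\ \sum_yp(x,y)\,q(x',y)=0.
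\end{equation}
Define
\[
\R=\{R\subseteq X\times Y\mid p\geq1\text{ on }R\text{ for some weight }p\}.
\]
This collection is closed under subsets and finite unions. We check (R1)--(R3) of Lemma \ref{lem:rel}. Passing from $\M$ to $\M^*$ exchanges $X$ and $Y$ and transposes the weights, so it suffices to check the first half of each condition.

\smallskip
\emph{(R1).} Let $p=\sum_i|T_i(\cdot,\cdot)|^2$ be at least $1$ on $R$, and let $E\in\I_X$. We may assume that $E$ is a partial bijection. Then $V_ET_i\in\M$, and $(V_ET_i)(x,y)=T_i(x',y)$ for $(x,x')\in E$. So the weight given by the operators $V_ET_i$ is at least $1$ on $E\circ R$.

\smallskip
\emph{(R2).} Let $p$ and $R$ be as above, and let $q\geq1$ on $R'$. If $(x,x')\in R\circ R'^{-1}$, then $\sum_yp(x,y)q(x',y)\geq1$. Hence $R\circ R'^{-1}\in\E_d$ by \eqref{eq:tail}. Moreover, $a=\sum_iT_iT_i^*\in I_X$ satisfies $a(x,x)=\sum_yp(x,y)\geq1$ for $x\in\rr(R)$. So $\rr(R\circ R'^{-1})\subseteq\rr(\supp_1(a))\in\LL_X$, and $R\circ R'^{-1}\in\I_X$ by Lemma \ref{lem:unit}.

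\smallskip
\emph{(R3).} Let $L\in\LL_X$. Since $\chi_L\in[\M\M^*]$, there is a finite sum $a=\sum_iS_iT_i^*$ with $S_i,T_i\in\M$ and $\|a-\chi_L\|\leq1/2$. The weight $p$ given by all the $S_i$ and $T_i$ satisfies
\[
\sum_yp(x,y)\geq2\sum_i\sum_y|S_i(x,y)|\,|T_i(x,y)|\geq2|a(x,x)|\geq1\quad\text{for }x\in L.
\]
By \eqref{eq:cut}, there is $L'\in\LL_Y$ with $\sum_{y\notin L'}p(x,y)\leq1/2$ for all $x$. The argument that produced $p$, applied to $\chi_{L'}\in[\M^*\M]$, gives a weight $q$ with $\sum_{x'}q(x',y)\geq1$ for $y\in L'$. Therefore
\[
\sum_{x'\in X}\sum_yp(x,y)\,q(x',y)\geq\sum_{y\in L'}p(x,y)\geq\frac12\quad\text{for }x\in L.
\]
Choose $t$ so that the supremum in \eqref{eq:tail} is at most $1/4$, and let $C>0$ bound the row sums of $q$. Then for every $x\in L$,
\[
\frac14\leq\sum_{x'\in B(x,t)}\sum_yp(x,y)\,q(x',y)\leq N_t\,C\,\max_yp(x,y),
\]
where the maximum exists because $p(x,\cdot)$ is summable. So the set $R$ on which the weight $4N_tCp$ is at least $1$ belongs to $\R$ and satisfies $L\subseteq\rr(R)$.
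\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:easy} and \ref{prop:hard} give ``$(2)\Leftrightarrow(3)$'', and ``$(1)\Rightarrow(3)$'' holds for all $C^*$-algebras. Suppose that $\LL_X$ is generated by $L_1,L_2,\dots$. Then every member of $\LL_X$ is contained in one of the increasing sets $K_n=\Nd_n(L_1\cup\dots\cup L_n)\in\LL_X$. By Lemma \ref{lem:unit}(3), $(\chi_{K_n})_n$ is a countable approximate unit for $I_X$. If $\LL_Y$ is also countably generated, then ``$(3)\Rightarrow(1)$'' follows from \cite[Theorem 1.2]{BGR77}.
\end{proof}

\section{Discussion of the hypotheses}\label{sec:disc}

Dominated convergence is applied only to the exhaustion of the ambient structure $\E_d$ by the sets $E_t$. The directed sets $\LL_X$ and $\LL_Y$ enter only through norm approximation of finitely many operators at a time. This is why Proposition \ref{prop:hard} needs no countability hypothesis. It also means that the ambient metric is used, so the argument does not recover the theorem of \cite{Zha26} for arbitrary unital coarse structures.

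The assumption that the ideals are geometric is used in \eqref{eq:cut}, which allows us to choose $L'$ in the proof of (R3). The projections $\chi_L$ do not form an approximate unit for a non-geometric ideal, and we make no claim about the questions on ghostly ideals raised in \cite[Section 7]{JZ25}.

\end{document}
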